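\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bmu}{{\bm\mu}}
\newcommand{\brho}{{\bm\rho}}
\newcommand{\balpha}{{\bm\alpha}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}

\begin{document}

\title{Branched continued fractions and Nikishin systems:\\[3mm]
The theorems of Stieltjes, Gantmakher--Krein and Loewner
at every branching order}
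\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which $m$-tuples of power series arise from $m$-branched
Stieltjes-type continued fractions with nonnegative coefficients. They are
exactly the moment series of Nikishin systems of measures, with endpoint masses
allowed; and they are exactly the tuples whose block Hankel matrix is totally
positive. For $m=1$ this is the theorem of Stieltjes, Gantmakher and Krein.
The proof also extends Loewner's theorem on matrix-monotone functions to tuples
of functions. We then show that a branched fraction with positive coefficients
converges if and only if its Nikishin moment problem is determinate. In
particular, the fractions for ratios of contiguous ${}_{m+1}F_0$ converge for
every $m$, even when the ordinary moment problem is indeterminate. Finally, we
prove that every totally positive block Hankel matrix is, outside its first
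block, the moment matrix of a rank-one product of two Nikishin systems.
\end{abstract}

\noindent{\bf Key Words:} Branched continued fraction, total positivity, block
Hankel matrix, Stieltjes moment problem, Nikishin system, Loewner's theorem.

\medskip\noindent{\bf Mathematics Subject Classification codes:}
30B70 (Primary); 05A15, 15B48, 30E05, 41A21, 42C05, 44A60 (Secondary).

\section{Introduction}

Call a matrix or kernel {\em totally positive} (TP) if all its minors are
nonnegative. The work of Stieltjes \cite{Sti} and of Gantmakher and Krein
\cite{GK} identifies three properties of a real sequence with initial term~1:
its Hankel matrix is TP; it is the moment sequence of a positive measure on
$[0,\infty)$; and its generating function is an S-fraction with nonnegative
coefficients. Stieltjes proved also that a fraction with positive coefficients
converges precisely when the measure is unique.

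P\'etr\'eolle, Sokal and Zhu \cite{PSZ} developed a theory of $m$-branched
S-fractions, or {\em $m$-S-fractions}, for every integer $m\ge1$. They showed
that these fractions produce totally positive Hankel matrices, and they found
such fractions for many combinatorial and hypergeometric series. They did not
ask which measures occur, and they left convergence as a project for the
future. Our aim is to answer both questions.

Fix $m\ge1$ and coefficients $\balpha=(\alpha_i)_{i\ge m}$. Consider paths in
the upper half-plane with steps $(1,1)$ and $(1,-m)$. A rise has weight~1, and
a fall from height $i$ has weight $\alpha_i$. Let $S_{n|j}(\balpha)$ be the total
weight of the paths from $(0,0)$ to $((m+1)n+j,\,j)$. Then
\begin{equation}\label{eq.series}
  \sum_{n\ge0}S_{n|j}(\balpha)\,t^n \;=\; f_0f_1\cdots f_j\,,
  \qquad\text{where}\quad
  f_k=\frac1{1-\alpha_{k+m}\,t\,f_{k+1}\cdots f_{k+m}}\,.
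\end{equation}
The series $f_0$ is the $m$-S-fraction. When $m>1$ it does not determine
$\balpha$; the natural data are the $m$ series \eqref{eq.series} with
$0\le j\le m-1$ \cite{AKV,AB}. If $\balpha\ge0$, each of them is the moment
series of a positive measure $\mu_j$ on $[0,\infty)$. So the question is: which
$m$-tuples $\bmu=(\mu_0,\ldots,\mu_{m-1})$ arise in this way?

The answer comes from Hermite--Pad\'e approximation. Write
\begin{equation}\label{eq.S}
  \widehat\mu(x)=\int\frac{d\mu(y)}{x+y}\,,
  \qquad
  \sS\bmu=(\widehat\mu_0,\ldots,\widehat\mu_{m-1},1)\,.
\end{equation}
Start from the one-component system $(1)$, and repeat the following operation:
multiply by a positive measure on $(0,\infty)$ and apply $\sS$. This gives the
{\em Nikishin weights} $\bw=(w_0,\ldots,w_{m-1})$, in which $w_{m-1}=1$ and
\begin{equation}\label{eq.nik}
  w_{m-1-i}(x)=\int\frac{d\sigma_2(y_1)}{x+y_1}
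    \int\frac{d\sigma_3(y_2)}{y_1+y_2}\cdots
    \int\frac{d\sigma_{i+1}(y_i)}{y_{i-1}+y_i}\,.
\end{equation}
The vector measure $\bw\sigma_1$ is a {\em Nikishin system} \cite{Nik}.
(Reflecting every second measure gives the usual form, with supports on
alternating half-lines.) We call the weights {\em elementary} if
$\sigma_2,\ldots,\sigma_m$ have finite support.

An exact characterization must allow masses at the endpoints, and these are best
handled by an intrinsic definition. A {\em system of length $d$} is a map
$\bw=(w_0,\ldots,w_{d-1})$ from $(0,\infty)$ to $[0,\infty)^d\setminus\{0\}$.
We always extend it to all indices $k\ge0$ by
\begin{equation}\label{eq.ext}
  w_{k+d}(x)=x\,w_k(x)\,.
\end{equation}
We call $\bw$ a {\bf Loewner system} if the kernel $(x,k)\mapsto w_k(x)$ is TP.
A {\em Loewner system on $[0,\infty)$} is a Loewner system together with a value
$\bw(0)$, possibly zero, for which the kernel is still TP. A
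{\bf generalized Nikishin system} is a vector measure $\bw\sigma$, where $\bw$ is
a Borel Loewner system on $[0,\infty)$ and $\sigma$ is a positive measure.
Our first theorem justifies this name.

\begin{theorem}[Loewner theorem for systems]\label{thm.loewner}\hfill
\begin{itemize}
\item[(a)] A system is a Loewner system if and only if it is, up to positive
 scalar functions, a pointwise limit of elementary Nikishin weights.
\item[(b)] Every Loewner system $(w_0,\ldots,w_{m-1},1)$ has the form
 $w_j=c_j+\widehat\mu_j$, where $c_j\ge0$ and $\bmu$ is a generalized Nikishin
 system. Conversely, if $\bmu$ is a generalized Nikishin system with all
 $\widehat\mu_j(1)<\infty$, then $\sS\bmu$ is a Loewner system.
\end{itemize}
\end{theorem}

Iterating (b), we see that Loewner systems are the iterated integrals
\eqref{eq.nik}, except that masses at $0$ and $\infty$ may enter at each level.
For length~2, the minors in question include Loewner's determinants, and (b) is
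a form of his theorem \cite{Loe}. The main result of this paper is the following.

\begin{theorem}[Stieltjes--Gantmakher--Krein theorem for $m$-S-fractions]
\label{thm.main}
Let $g_0,\ldots,g_{m-1}\in\R[[t]]$ have constant term $1$, and interleave their
coefficients by setting $h_{j+mn}=[t^n]\,g_j$. The following are equivalent:
\begin{itemize}
\item[(a)] The block Hankel matrix $(h_{k+ml})_{k,l\ge0}$ is totally positive.
\item[(b)] There is a generalized Nikishin system $\bmu$ such that
 $[t^n]\,g_j=\int y^n\,d\mu_j(y)$ for $0\le j<m$ and $n\ge0$.
\item[(c)] There are numbers $\alpha_m,\alpha_{m+1},\ldots\ge0$ such that
 $g_j=\sum_nS_{n|j}(\balpha)\,t^n$ for $0\le j<m$.
\end{itemize}
\end{theorem}

The substance lies in the necessity of (b). Conditions (a) and (c) say nothing
about the local behavior of the measures. Yet they force the ratios
$d\mu_i/d\mu_j$ to continue analytically to the cut plane, with the whole nested
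structure \eqref{eq.nik}. In particular, every branched fraction with
nonnegative coefficients found in \cite{PSZ} comes from a generalized Nikishin
system.

The {\em $N$th convergent} is the $m$-tuple of rational functions obtained from
\eqref{eq.series} by setting $\alpha_i=0$ for $i\ge m+N$. Thus we truncate the
paths by height.

\begin{theorem}[Convergence and determinacy]\label{thm.conv}
Let all $\alpha_i>0$. The following are equivalent:
\begin{itemize}
\item[(a)] The convergents converge locally uniformly for
 $t\in\C\setminus[0,\infty)$.
\item[(b)] They converge on a subset of $(-\infty,0)$ that has an accumulation
 point in $(-\infty,0)$.
\item[(c)] Exactly one generalized Nikishin system $\bmu$ has the moments
 $S_{n|j}(\balpha)$.
\end{itemize}
The limit is then $\bigl(\int(1-ty)^{-1}d\mu_j(y)\bigr)_{0\le j<m}$.
\end{theorem}

Condition (c) is much weaker than determinacy of the individual measures. For
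instance, $(n!)^m$ is Stieltjes-indeterminate for $m\ge3$ \cite{Berg}, so its
classical S-fraction diverges. We will see that its $m$-S-fraction converges to
the Borel sum.

Our last result treats blocks of arbitrary shape. We say that
$H=(H_{kl})_{k,l\ge0}$ is {\em $(p,q)$-block Hankel} if $H_{k+p,l}=H_{k,l+q}$.

\begin{theorem}[Totally positive block Hankel matrices]\label{thm.block}
Let $H$ be a totally positive $(p,q)$-block Hankel matrix. Then there are
Loewner systems $\bv$ and $\bw$, of lengths $p$ and $q$, and a positive measure
$\sigma$ on $(0,\infty)$, such that
\begin{equation}\label{eq.block}
  H_{kl}=\int v_k(y)\,w_l(y)\,d\sigma(y)
  \qquad\text{whenever $k\ge p$ or $l\ge q$.}
\end{equation}
Conversely, for any such $\bv,\bw,\sigma$ with finite integrals, the matrix
$(\int v_kw_l\,d\sigma)_{k,l\ge0}$ is totally positive and $(p,q)$-block Hankel.
\end{theorem}

Here is the earlier work closest to ours. Vector S-fractions with positive
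coefficients, their determinant formulae, and the existence of representing
measures were studied by Aptekarev, Kaliaguine and Van Iseghem \cite{AKV}; see
also \cite{AB}. Convergence conditions appear in \cite{AKV} and in the work of
Castro Smirnova \cite{Cas}. It is known that Nikishin systems lead to positive
recurrence coefficients; see for example \cite{LM}. In the opposite direction, a
Nikishin structure was found by Aptekarev, Kalyagin and Saff \cite{AKS} for
summable perturbations of constant coefficients, and by Delvaux and L\'opez
Garc\'\i a \cite{DL} in the periodic setting. We know of no earlier converse for
arbitrary coefficients. Lima \cite{Lima} and Sokal \cite{Sok} relate the
fractions of \cite{PSZ} to multiple orthogonal polynomials. For banded matrices
with a positive bidiagonal factorization, positive spectral measures were
constructed in \cite{BFM}; see also \cite{Man}. Theorem~\ref{thm.block} describes
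the form of such measures. The block Toeplitz counterpart of its setting was
studied by Lam and Pylyavskyy \cite{LP}. Our key computation,
Lemma~\ref{lem.quot}, is a variant of the quotient formulae used by Fidalgo
Prieto and L\'opez Lagomasino \cite{FL} to prove that Nikishin systems are
perfect. We use it to build a Nikishin system out of a continued fraction.

Section~\ref{sec.prelim} collects preliminaries. In Section~\ref{sec.approx} we
approximate totally positive data by terminating fractions. In
Section~\ref{sec.step} we show that each step of a fraction preserves the
Nikishin structure. Theorems~\ref{thm.loewner} and~\ref{thm.main} are proven in
Section~\ref{sec.proofs}, Theorem~\ref{thm.conv} in Section~\ref{sec.conv}, and
Theorem~\ref{thm.block} in Section~\ref{sec.block}.

\section{Preliminaries}\label{sec.prelim}

We will often use the following standard fact \cite{ST}. If each moment of a
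sequence of positive measures on $[0,\infty)$ has a finite limit, then a
subsequence converges weakly to a measure having the limiting moments. If these
moments belong to a compactly supported measure, then the whole sequence
converges to it.

\subsection{Loewner systems}

We identify two systems that differ by a positive scalar function. The
representative with $w_0+\cdots+w_{d-1}=1$ is called {\em normalized}, and
systems are said to converge if their normalized representatives converge
pointwise. Let $\cL_d$ be the set of Loewner systems of length $d$.

Let $\cE_d$ be the set of elementary Nikishin weights of length $d$. Thus
$\cE_1=\{(1)\}$, and $\cE_{d+1}$ consists of the systems $\sS(\bw\sigma)$ with
$\bw\in\cE_d$ and $\sigma\ne0$ finitely supported in $(0,\infty)$. Let $\cN_d$ be
the closure of $\cE_d$. By continuity,
\begin{equation}\label{eq.closure}
  \bw\in\cN_d,\quad\sigma\text{ finitely supported in }(0,\infty)
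  \quad\Longrightarrow\quad \sS(\bw\sigma)\in\cN_{d+1}\,.
\end{equation}

Three kinds of continuous maps will act on systems. The first is
{\em scaling}, which multiplies each component by its own positive constant. The
others are the rotation $\sR$ and, for $\alpha>0$ and length $m+1\ge2$, the step
$\sT_\alpha$:
\begin{align*}
  \sR(w_0,\ldots,w_{d-1})&=(w_{d-1}/x,\;w_0,\ldots,w_{d-2})\,,\\
  \sT_\alpha(w_0,\ldots,w_m)&=(w_m/x,\;w_0,\ldots,w_{m-2},\;\alpha w_{m-1}+w_m)\,.
\end{align*}

\begin{lemma}\label{lem.L}
The set $\cL_d$ is invariant under these maps. Its normalized elements satisfy
\begin{equation}\label{eq.harnack}
  (x/x')\,w_i(x)\;\le\;w_i(x')\;\le\;(x'/x)\,w_i(x)
  \qquad(0<x<x',\;\;0\le i<d)\,.
\end{equation}
Hence $\cL_d$ is compact and metrizable, and convergence in it is locally
uniform.
\end{lemma}

\begin{proof}
Scaling multiplies the columns of the kernel by positive constants. Since
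$(\sR\bw)_k=w_{k+d-1}/x$, rotation deletes some columns and rescales the rows.
The kernel of $\sT_\alpha\bw$ comes from that of $\sR\bw$ by replacing each column
of index $\equiv m\pmod{m+1}$ by $\alpha$ times itself plus the next column. This
is multiplication by a nonnegative bidiagonal matrix. All these operations
preserve total positivity.

The $2\times2$ minors with columns $(i,j)$ and $(j,i+d)$, where $i\le j<d$, give
\[
  x\,w_i(x)\,w_j(x')\;\le\;x'\,w_i(x')\,w_j(x)
  \qquad\text{for all }0\le i,j<d\,.
\]
Summing over $j$, or over $i$, gives \eqref{eq.harnack}. The set $\cL_d$ is
clearly closed, so the last assertion follows from the Arzel\`a--Ascoli theorem.
\end{proof}

\subsection{Terminating fractions}

We need two results from \cite{PSZ}.
\begin{itemize}
\item[(F1)] \cite[Proposition~2.3]{PSZ} If series $(g_k)_{k\ge-1}$ with constant
term~1 satisfy
\begin{equation}\label{eq.rec}
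  g_k-g_{k-1}=\alpha_{k+m}\,t\,g_{k+m}\qquad(k\ge0)\,,
\end{equation}
then $g_j/g_{-1}=\sum_nS_{n|j}(\balpha)\,t^n$ for all $j\ge0$.
\item[(F2)] \cite[Theorem~9.12]{PSZ} If $\balpha\ge0$ and $0\le j\le m$, the
Hankel matrix of $(S_{n|j}(\balpha))_{n\ge0}$ is TP.
\end{itemize}

Call $\balpha$ {\em terminating} if, for some $N\ge0$, we have $\alpha_i>0$ for
$m\le i<m+N$ and $\alpha_i=0$ for $i\ge m+N$. In this case we put $g_k=1$ for
$k\ge N-1$ and solve \eqref{eq.rec} downwards. The resulting polynomials $g_k$ are
positive for $t<0$. By (F1), (F2) and the classical theorem, there are unique
probability measures $\mu_j$, of compact support, with
\[
  \frac{g_j(t)}{g_{-1}(t)}=\int\frac{d\mu_j(y)}{1-ty}\qquad(t<0,\;\;0\le j<m)\,.
\]
Now put $t=-1/x$ and $\bG^{(k)}=(g_k/x,\ldots,g_{k+m-1}/x,\;g_{k-1})$. Then
\eqref{eq.rec} reads $\bG^{(k)}=\sT_{\alpha_{k+m}}\bG^{(k+1)}$, and
$\bG^{(0)}=g_{-1}\,\sS\bmu$. So, as systems,
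\begin{equation}\label{eq.product}
  \sS\bmu=\sT_{\alpha_m}\sT_{\alpha_{m+1}}\cdots\sT_{\alpha_{m+N-1}}\,\bG_*\,,
  \qquad \bG_*=(1/x,\ldots,1/x,1)\,.
\end{equation}

Let $\cF_m$ be the set of vector measures $(c_0\mu_0,\ldots,c_{m-1}\mu_{m-1})$,
where $c_j>0$ and $\bmu$ comes from a terminating fraction. The kernel of $\bG_*$
is a power kernel with repeated columns, so it is TP. By Lemma~\ref{lem.L},
\begin{equation}\label{eq.FL}
  \sS(\cF_m)\subseteq\cL_{m+1}\,.
\end{equation}

\section{Approximation by terminating fractions}\label{sec.approx}

A minor is {\em solid} if its rows and its columns are consecutive. We first
remove all degeneracies by a perturbation that respects the block structure.

\begin{lemma}\label{lem.perturb}
Let $H$ be a totally positive $(p,q)$-block Hankel matrix, and let $K\ge0$. There
are $(p,q)$-block Hankel matrices, arbitrarily close to $H$ in the window
$0\le k,l\le K$, all of whose solid minors in this window are positive.
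\end{lemma}

\begin{proof}
Let $\rho(k,l)\le\infty$ be the rank of $(H_{k'l'})_{k'\ge k,\,l'\ge l}$. Put
\[
  H'_{kl}=\sum_{a,b}\binom Ma\binom Mb\,\epsilon^{a+b}\,H_{k+a,l+b}\,.
\]
By Cauchy--Binet, the solid minor of $H'$ of order $r$ with top left corner
$(k,l)$ is a nonnegative combination of the minors $H_{IJ}$ with
$I\subseteq[k,\infty)$ and $J\subseteq[l,\infty)$. The coefficient is positive
whenever $I\subseteq[k,k+M]$ and $J\subseteq[l,l+M]$. Choose $M$ so large that
every solid minor of $H'$ in the window with $r\le\rho(k,l)$ is positive. Then
choose $\epsilon>0$ small. Note that the corner of $H'$ at $(k,l)$ has rank at
most $\rho(k,l)$.

Next put $H''=H'+\delta E$, where $E_{kl}=\Lambda^{qk+pl}(qk+pl)!$. The matrix $E$
is $(p,q)$-block Hankel and all its minors are positive. Consider a solid minor
of $H''$ in the window, of order $r$ and with corner $(k,l)$, and write
$\rho=\rho(k,l)$. If $r\le\rho$, it is positive for small $\delta$. If $r>\rho$,
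it is divisible by $\delta^{r-\rho}$, and the coefficient of this power is
\[
  \sum_{|I|=|J|=\rho}\pm\,H'_{IJ}\,E_{I^cJ^c}\,,
\]
where complements are taken within the minor. The highest power of $\Lambda$
occurs only when $I$ and $J$ are the first $\rho$ rows and columns, and that term
is positive. So it suffices to take $\Lambda$ large and then $\delta$ small.
\end{proof}

The next lemma is the determinant criterion of \cite{AKV,AB}, for which we
include a short proof. Given a sequence $h$, write $k=j+(m+1)r$ with
$0\le j\le m$, and put
\[
  \Delta_k=\det\,(h_{j+a+mb})_{0\le a,b\le r}\,,\qquad\Delta_{-1}=1\,.
\]
For $0\le j<m$ let $h_{j+mn}(\balpha)=S_{n|j}(\balpha)$. A path counted by
$h_k(\balpha)$ has $k$ rises, and it reaches height $k$ only if they all come
first. So for $k=j+mn\ge m$,
\begin{equation}\label{eq.triang}
  h_k(\balpha)=\alpha_k\alpha_{k-m}\cdots\alpha_{j+m}
   +(\text{a polynomial in }\alpha_m,\ldots,\alpha_{k-1})\,.
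\end{equation}

\begin{lemma}\label{lem.solve}
If $h_0=\cdots=h_{m-1}=1$ and $\Delta_m,\ldots,\Delta_K>0$, then there are
$\alpha_m,\ldots,\alpha_K>0$ with $h_k=h_k(\balpha)$ for all $k\le K$.
\end{lemma}

\begin{proof}
Suppose that $\alpha_m,\ldots,\alpha_{k-1}>0$ have been found. By
\eqref{eq.triang} there is a unique real $\alpha_k$ with $h_k(\balpha)=h_k$. The
largest index in $\Delta_k$ is $k$; it occurs once, with cofactor
$\Delta_{k-m-1}>0$. So $\Delta_k(\balpha)$ is an affine function of $\alpha_k$
with positive slope. It remains to show that this function vanishes at
$\alpha_k=0$.

Set $\alpha_i=0$ for all $i\ge k$, and write $k=j+(m+1)r$ with $0\le j\le m$. If
$j+a=j'+mn'$ with $0\le j'<m$, then $h_{j+a+mb}(\balpha)$ counts the paths from
$(-(m+1)b,0)$ to $(j'+(m+1)n',j')$. Such a path meets the vertical line of
abscissa $j$, at a height $\equiv j\pmod{m+1}$. If the path has nonzero weight,
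this height is less than $k$, which leaves $r$ possibilities. So the matrix
defining $\Delta_k(\balpha)$, which has size $r+1$, has rank at most $r$.
\end{proof}

\begin{proposition}\label{prop.approx}
If $(h_{k+ml})_{k,l\ge0}$ is TP, then there are $\bmu^{(N)}\in\cF_m$ with
$\int y^n\,d\mu_j^{(N)}\to h_{j+mn}$ for all $0\le j<m$ and $n\ge0$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem.perturb} with $(p,q)=(m,1)$, obtaining a nearby sequence
$h''$. Divide each $h''_{j+mn}$ by $h''_j>0$; this does not change the signs of
the $\Delta_k$. Apply Lemma~\ref{lem.solve}, terminate the fraction after
$\alpha_K$, and multiply the $j$th measure by $h''_j$. Then let $K\to\infty$ and
let the perturbation tend to zero.
\end{proof}

If $\bw\sigma$ is a generalized Nikishin system with finite moments, then
\begin{equation}\label{eq.andreief}
  h_{k+ml}=\int w_k(y)\,y^l\,d\sigma(y)\,.
\end{equation}
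Both kernels in this integral are TP. Hence $(h_{k+ml})$ is TP, by the integral
form of the Cauchy--Binet formula.

\begin{corollary}\label{cor.approx}
Let $\bmu$ be a generalized Nikishin system of length $m$.
\begin{itemize}
\item[(a)] If its moments are finite, then $\bmu$ is a limit of elements of
 $\cF_m$, both weakly and in every moment.
\item[(b)] If all $\widehat\mu_j(1)<\infty$, then $\sS\bmu\in\cL_{m+1}$.
\end{itemize}
Consequently $\cN_d\subseteq\cL_d$ for every $d$.
\end{corollary}

\begin{proof}
For compactly supported $\bmu$, part (a) follows from \eqref{eq.andreief} and
Proposition~\ref{prop.approx}; and (b) then follows from \eqref{eq.FL}. In general
we restrict $\bmu$ to $[0,R]$ and let $R\to\infty$, using a diagonal sequence for
(a). Finally, (b) gives $\cE_d\subseteq\cL_d$ by induction on $d$, and $\cL_d$ is
closed.
\end{proof}

\section{Terminating fractions give Nikishin systems}\label{sec.step}

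This section contains the central argument. In view of \eqref{eq.product}, we
must show that $\sT_\alpha$ preserves $\cN_{m+1}$. One step of the fraction turns
out to act on the second level of the Nikishin hierarchy by a reweighting
followed by a rotation. Rotation is itself a limit of steps, so we can use
induction on the length.

\begin{lemma}\label{lem.quot}
Let $\alpha>0$, let $\sigma\ne0$ be a finitely supported positive measure on
$(0,\infty)$, and put $Q=1+\alpha\widehat\sigma$. There is a finitely supported
positive measure $\tau$ on $(0,\infty)$ such that
\begin{equation}\label{eq.quot1}
  \frac1{x\,Q(x)}=\frac1{Q(0)\,x}+\int\frac1y\,\frac{d\tau(y)}{x+y}
\end{equation}
and such that, for every finitely supported measure $\rho$ on $(0,\infty)$,
\begin{equation}\label{eq.quot2}
  \frac1{Q(x)}\int\frac{\widehat\rho(y)\,d\sigma(y)}{x+y}
  \;=\;\frac1\alpha\int\frac{\widehat{Q\rho}(y)\,d\tau(y)}{x+y}\,.
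\end{equation}
\end{lemma}

\begin{proof}
The rational function $Q$ has simple negative poles, is decreasing between them,
and tends to 1 at infinity. So it has one zero between any two consecutive
poles, one zero to the left of all the poles, and no others. At each zero $-y$ we
have $Q'(-y)<0$. Give $\tau$ the mass $-1/Q'(-y)$ at $y$. Then \eqref{eq.quot1}
is a partial-fraction expansion.

Next, partial fractions in the integration variable give
\[
  \int\frac{\widehat\rho(y)\,d\sigma(y)}{x+y}
  =\int\frac{\widehat\sigma(\eta)-\widehat\sigma(x)}{x-\eta}\,d\rho(\eta)
  =\frac1\alpha\int\frac{Q(\eta)-Q(x)}{x-\eta}\,d\rho(\eta)\,.
\]
At a zero $x=-y$ of $Q$, this equals $-\alpha^{-1}\widehat{Q\rho}(y)$. So the two
sides of \eqref{eq.quot2} have the same residues at the zeros of $Q$. Neither
side has any other pole, and both vanish at infinity.
\end{proof}

\begin{proposition}\label{prop.step}
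Each $\cN_d$ is invariant under scaling and under $\sR$. For $d\ge2$ it is
invariant under $\sT_\alpha$ for every $\alpha>0$.
\end{proposition}

\begin{proof}
The case $d=1$ is trivial. Let $d=m+1$, and assume the result for length $m$. By
continuity it suffices to consider $\bG=\sS(\bw\sigma)$ with $\bw\in\cE_m$ and
$\sigma\neq0$ finitely supported in $(0,\infty)$. Scaling $\bG$ amounts to scaling
$\bw$, so the first assertion follows from \eqref{eq.closure}.

Write $\bw=\sS\brho=(\widehat\rho_0,\ldots,\widehat\rho_{m-2},1)$, where $\brho$
is an element of $\cE_{m-1}$ times a finitely supported measure. (If $m=1$, then
$\brho$ is empty.) We have $G_{m-1}=\widehat\sigma$ and $G_m=1$, so the last
component of $\sT_\alpha\bG$ is $Q=1+\alpha\widehat\sigma$. Dividing by $Q$ and
using Lemma~\ref{lem.quot}, we get
\begin{equation}\label{eq.step}
  Q^{-1}\,\sT_\alpha\bG=\sS\bigl(\bv\tau+Q(0)^{-1}\mathbf e_0\,\delta_0\bigr)\,,
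\end{equation}
where $\mathbf e_0=(1,0,\ldots,0)$ and
\[
  \bv(y)=\Bigl(\frac1y,\;\frac{\widehat{Q\rho_0}(y)}\alpha,\;\ldots,\;
     \frac{\widehat{Q\rho_{m-2}}(y)}\alpha\Bigr)\,.
\]
That is, $\bv=\sR\,\sS(\alpha^{-1}Q\brho)$. Since $Q>0$ on $(0,\infty)$, the
system $\sS(\alpha^{-1}Q\brho)$ belongs to $\cE_m$. By the inductive hypothesis,
$\bv\in\cN_m$. Moreover $\epsilon\,\bv(\epsilon)\to\mathbf e_0$ as
$\epsilon\downarrow0$. So \eqref{eq.step} is the limit of
$\sS\bigl(\bv\,(\tau+\epsilon\,Q(0)^{-1}\delta_\epsilon)\bigr)$, and it lies in
$\cN_{m+1}$ by \eqref{eq.closure}.

Finally, divide the last component of $\sT_\alpha\bG$ by $\alpha$ and let
$\alpha\to\infty$. The limit is $\sR\bG$, which therefore lies in $\cN_{m+1}$.
\end{proof}

The constant system $\mathbf 1=(1,\ldots,1)$ belongs to every $\cN_d$. This
follows by induction, since $\sS(R\,\mathbf 1\,\delta_R)$ tends to the constant
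system as $R\to\infty$. Hence
$\bG_*=\lim_{\epsilon\downarrow0}\sS(\mathbf 1\,\delta_\epsilon)\in\cN_{m+1}$.
Combining \eqref{eq.product} with Proposition~\ref{prop.step}, we conclude that
\begin{equation}\label{eq.FN}
  \sS(\cF_m)\subseteq\cN_{m+1}\,.
\end{equation}
It remains to recover measures from membership in the closure.

\begin{lemma}\label{lem.rep}
Let $\bG\in\cN_{m+1}$ with $G_m=1$. Then $G_j=c_j+\widehat{w_j\sigma}$ for
$0\le j<m$, where $c_j\ge0$, $\sigma$ is a positive measure on $[0,\infty)$, and
$\bw$ is a Loewner system on $[0,\infty)$ whose restriction to $(0,\infty)$
belongs to $\cN_m$.
\end{lemma}

\begin{proof}
Write $\bG=\lim\sS(\bw^{(N)}\sigma^{(N)})$, with $\bw^{(N)}\in\cN_m$ normalized
and $\sigma^{(N)}$ finitely supported in $(0,\infty)$. The measures
$w_j^{(N)}\sigma^{(N)}/(1+y)$ have bounded mass, because their masses tend to
$G_j(1)$. Pass to a subsequence along which they converge weakly to measures
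$\nu_j$ on $[0,\infty]$, and along which $\bw^{(N)}$ converges locally uniformly
to some $\bw\in\cN_m$. The latter is possible by Lemma~\ref{lem.L} and
Corollary~\ref{cor.approx}. Then
\[
  G_j(x)=\int_{[0,\infty]}\frac{1+y}{x+y}\,d\nu_j(y)\,.
\]
On $(0,\infty)$ we have $\nu_j=w_j\nu$, where $\nu=\sum_j\nu_j$. Put
$c_j=\nu_j(\{\infty\})$ and $w_j(0)=\nu_j(\{0\})$. Let $\sigma$ be $(1+y)\nu$ on
$(0,\infty)$, with a unit mass added at~0. This gives the required formula.

We must check the minors that involve the point $0$. Fix $0<y_2<\cdots<y_r$ and
$k_1<\cdots<k_r$. Let $\chi$ be continuous and supported in $[0,y_2)$, with
$0\le\chi\le1$ and $\chi(0)=1$. Integrate the inequality
$\det\bigl(w^{(N)}_{k_b}(y_a)\bigr)\ge0$ over $y_1$ with respect to
$\chi\,\sigma^{(N)}/(1+y_1)$. Let $N\to\infty$, and then let $\chi$ decrease to
the indicator of $\{0\}$. The first row tends to $(w_{k_b}(0))_{b}$, as desired.
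\end{proof}

\begin{corollary}\label{cor.limit}
Every weak limit $\bmu$ of elements of $\cF_m$ is a generalized Nikishin system
$\bw\sigma$, where the restriction of $\bw$ to $(0,\infty)$ belongs to $\cN_m$.
\end{corollary}

\begin{proof}
By \eqref{eq.FN} we have $\sS\bmu\in\cN_{m+1}$. Apply Lemma~\ref{lem.rep}, and use
the fact that a function $c+\widehat\mu$ determines both $c$ and $\mu$.
\end{proof}

\section{Proofs of the characterization theorems}\label{sec.proofs}

\begin{proof}[Proof of Theorem~\ref{thm.loewner}]
We know from Corollary~\ref{cor.approx} that $\cN_d\subseteq\cL_d$. Conversely,
let $\bw\in\cL_d$ be normalized, and put $d\bmu=\bw\,e^{-y}dy$. By
Corollary~\ref{cor.approx}(a), $\bmu$ is a weak limit of elements of $\cF_d$. By
Corollary~\ref{cor.limit}, $\bmu=\bw'\sigma'$ on $(0,\infty)$ for some normalized
$\bw'\in\cN_d$. Summing the components shows that $d\sigma'=e^{-y}dy$. So
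$\bw=\bw'$ almost everywhere, and hence everywhere by \eqref{eq.harnack}. This
proves (a). Part (b) now follows from Lemma~\ref{lem.rep} and
Corollary~\ref{cor.approx}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
(b)$\implies$(a) was shown after \eqref{eq.andreief}.

(a)$\implies$(b). Take the measures given by Proposition~\ref{prop.approx}, pass
to a weakly convergent subsequence, and apply Corollary~\ref{cor.limit}.

(c)$\implies$(a). A terminating fraction satisfies (b) by
Corollary~\ref{cor.limit}, and therefore satisfies (a). Every $\balpha\ge0$ is a
termwise limit of terminating sequences, and (a) is a closed condition.

(a)$\implies$(c). Let $\mathcal A$ be the set of tuples satisfying (a). By
Proposition~\ref{prop.approx} and the preceding paragraph, $\mathcal A$ is the
termwise closure of the set of tuples of terminating fractions. (The scale
factors $c_j$ tend to~1 and can be dropped.) We claim that for each
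$(g_0,\ldots,g_{m-1})\in\mathcal A$ there are $\alpha\ge0$ and a series $g_m$ with
constant term~1 such that
\begin{equation}\label{eq.strip}
  g_0-1=\alpha\,t\,g_m
  \qquad\text{and}\qquad
  (g_1/g_0,\ldots,g_m/g_0)\in\mathcal A\,.
\end{equation}
Put $\alpha=[t]\,g_0\ge0$. If $\alpha>0$, the first equation determines $g_m$, and
the new tuple depends continuously on the old one. For a terminating fraction,
(F1) shows that the new tuple belongs to the fraction with its first coefficient
removed. So \eqref{eq.strip} follows by taking limits. If $\alpha=0$, then
$\mu_0=\delta_0$ in (b), so $g_0=1$. We then take $g_m=g_{m-1}$. The new block
Hankel matrix is obtained from the old one by deleting and repeating rows, so it
is TP.

Iterating \eqref{eq.strip} produces series $g_{-1}=1,g_0,g_1,\ldots$ that satisfy
\eqref{eq.rec} with all $\alpha_i\ge0$. Now (F1) gives (c).
\end{proof}

\section{Convergence and determinacy}\label{sec.conv}

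Throughout this section all $\alpha_i>0$. Fix $x>0$. By a {\em solution} we mean
a sequence of nonnegative numbers $(g_k)_{k\ge-1}$ satisfying
\begin{equation}\label{eq.recx}
  g_{k-1}=g_k+\alpha_{k+m}\,g_{k+m}/x\qquad(k\ge0)\,.
\end{equation}
Every solution is nonincreasing. Let $C_N\in\R^m$ be the $N$th convergent,
evaluated at $t=-1/x$.

\subsection{The general criterion}

\begin{lemma}\label{lem.simplex}
Let $(g_k)$ be a solution with $g_{-1}=1$. For every $N$, the vector
$(g_0,\ldots,g_{m-1})$ lies in the convex hull of $C_N,\ldots,C_{N+m}$.
\end{lemma}

\begin{proof}
Put $k=N+m$. The vector $(g_{k-1},\ldots,g_{k+m-1})$ is a nonnegative combination
of the vectors consisting of $i+1$ ones followed by $m-i$ zeros, for
$0\le i\le m$. Run \eqref{eq.recx} downwards from the $i$th of these vectors.
Because of the zeros, we get $g_l=1$ for $N+i-1\le l\le N+i+m-1$. These are the
terminal data that define $C_{N+i}$. The lemma follows by linearity, after
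normalizing $g_{-1}$ to be~1.
\end{proof}

\begin{lemma}\label{lem.solution}
Let $\bmu$ be a generalized Nikishin system with moments $S_{n|j}(\balpha)$. Then
there is a solution with $g_{-1}=1$ and $g_j=x\,\widehat\mu_j(x)$ for $0\le j<m$.
\end{lemma}

\begin{proof}
By Corollary~\ref{cor.approx}(a), there are terminating fractions
$\balpha^{(N)}$ whose measures converge to $\bmu$ weakly and in every moment.
Using \eqref{eq.triang} and induction on $k$, we get
$\alpha_k^{(N)}\to\alpha_k$. Each $\balpha^{(N)}$ has a nonnegative solution of its
own recurrence with $g_{-1}^{(N)}=1$ and $g_j^{(N)}=x\,\widehat\mu_j^{(N)}(x)$ for
$0\le j<m$. Solving that recurrence upwards for $g^{(N)}_{k+m}$, we see that every
$g_k^{(N)}$ converges. The limit is the required solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.conv}]
The moments of the $N$th convergent tend to $S_{n|j}(\balpha)$. So every
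subsequence of its measures has a further subsequence that converges weakly to
measures with these moments. By Corollary~\ref{cor.limit}, the limit is a
generalized Nikishin system. If (c) holds, the whole sequence converges weakly,
which gives (a) and the formula for the limit. Clearly (a) implies (b).

Assume (b). At each point of convergence, Lemmas~\ref{lem.simplex} and
\ref{lem.solution} show that $(x\,\widehat\mu_j(x))_j=\lim C_N$ for every
generalized Nikishin system with the given moments. By analyticity, all these
systems have the same Stieltjes transforms. So they coincide.
\end{proof}

\subsection{Coefficients of power growth}

\begin{proposition}\label{prop.power}
If $\alpha_k=ck^s(1+O(1/k))$ with $c>0$ and $0\le s\le m+1$, then the equivalent
conditions of Theorem~\ref{thm.conv} hold. If $\alpha_k=k^s$ with $s>m+1$, then
the convergents diverge at every $t<0$.
\end{proposition}

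\begin{proof}
For any positive numbers $b_k$, put $g_k=b_0\cdots b_k\,u_k$. Then
\eqref{eq.recx} becomes
\[
  u_{k-1}=b_ku_k+d_ku_{k+m}\,,\qquad d_k=\alpha_{k+m}\,b_k\cdots b_{k+m}/x\,.
\]
Let $U_k$ be the vector with entries $u_{k-1},\ldots,u_{k+m-1}$, each placed at
its residue in $\Z/(m+1)$. Then $U_k=M_kU_{k+1}$. Here $M_k$ is the identity
matrix except in row $k-1$, where it has $d_k$ on the diagonal and $b_k$ in
column~$k$.

In the first case take $b_k=(x/\alpha_{k+m})^{1/(m+1)}$, so that $d_k=1+O(1/k)$.
For large $K$, put $\ell=\lceil K^{s/(m+1)}\rceil\le K$ and consider the block of
indices $K\le k<K+(m+1)^2\ell$. In this block $b_k\asymp1/\ell$, and any product
of distinct $d_k$ is $\asymp1$, uniformly in $K$. So the product of the $M_k$ over
the block has bounded entries.

These entries are also bounded below. Split the block into $m+1$ equal parts. We
can pass from any residue to any other in $i\le m$ moves, making the $a$th move
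in the $a$th part. There are $\ell$ choices for each move, and each of the
resulting $\ell^i$ terms is $\asymp\ell^{-i}$. By Birkhoff's theorem \cite{Bir},
each block therefore contracts Hilbert's projective metric by a fixed factor less
than~1. So the image of the positive orthant under $M_0\cdots M_{K-1}$ shrinks to
a ray as $K\to\infty$. For $N\ge K$ this image contains the vector $U_0$ of the
$N$th convergent. Hence $C_N$ converges, for every $x>0$.

In the second case choose the $b_k$ so that all $d_k=1$. Then
$b_{k+m+1}/b_k=\alpha_{k+m}/\alpha_{k+m+1}$, so $b_k=O(k^{-s/(m+1)})$ is summable.
The infinite products $M_kM_{k+1}\cdots$ thus converge to nonnegative matrices of
determinant~1. Their columns give $m+1$ linearly independent solutions. By
Lemma~\ref{lem.simplex}, $C_N$ cannot converge.
\end{proof}

\subsection{Ratios of contiguous ${}_{m+1}F_0$}

Let $\gamma_a$ be the probability measure $y^{a-1}e^{-y}dy/\Gamma(a)$ on
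$(0,\infty)$, and let $\gamma_0=\delta_0$. For $t<0$, the series
${}_{m+1}F_0(a_1,\ldots,a_{m+1};t)$ has the Borel sum
\[
  B(a_1,\ldots,a_{m+1};t)=\int e^{t\,y_1\cdots y_{m+1}}
    \prod_{i=1}^{m+1}d\gamma_{a_i}(y_i)\,.
\]
By \cite[Theorem~13.1]{PSZ}, the ratio of this series to the one with $a_{m+1}$
replaced by $a_{m+1}-1$ is an $m$-S-fraction. Its coefficients are the products
of $m$ consecutive terms of the sequence
$a_1,\ldots,a_{m+1},a_1+1,\ldots,a_{m+1}+1,\ldots\,$.

\begin{corollary}
Let $m\ge1$, $a_1,\ldots,a_m>0$ and $a_{m+1}\ge1$. This $m$-S-fraction converges
locally uniformly on $\C\setminus[0,\infty)$. For $t<0$ its value is
\[
  B(a_1,\ldots,a_m,a_{m+1};t)\,\big/\,B(a_1,\ldots,a_m,a_{m+1}-1;t)\,.
\]
\end{corollary}

\begin{proof}
We have $\alpha_k=(k/(m+1))^m(1+O(1/k))$, so Proposition~\ref{prop.power} gives
convergence. Integration by parts gives
$\int\phi\,d\gamma_{a+1}-\int\phi\,d\gamma_a=\int\phi'\,d\gamma_{a+1}$. Together
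with $y\,d\gamma_a=a\,d\gamma_{a+1}$, this yields
\[
  B(\ldots,a_i+1,\ldots;t)-B(\ldots,a_i,\ldots;t)
  =t\,\Bigl(\prod_{j\ne i}a_j\Bigr)\,B(a_1+1,\ldots,a_{m+1}+1;t)\,.
\]
So the positive numbers $g_k=B\bigl((a_i+\lceil(k+1-i)/(m+1)\rceil)_i;t\bigr)$
satisfy \eqref{eq.recx}. Lemma~\ref{lem.simplex} identifies the limit as
$g_0/g_{-1}$.
\end{proof}

Taking all $a_i=1$ gives the result for $\sum(n!)^mt^n$ announced in the
Introduction.

\section{Block Hankel matrices}\label{sec.block}

We now prove Theorem~\ref{thm.block}. The converse assertion is again
Cauchy--Binet. For the direct assertion we use a theorem of Gantmakher and Krein
\cite{GK}, \cite[Chapter~5]{Pin}. If a finite nonsingular TP matrix has positive
entries on its first subdiagonal and first superdiagonal, then its eigenvalues
are positive and simple, and each eigenvector has a nonzero first coordinate.

\begin{lemma}\label{lem.finite}
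Let $N>p+q$, and let $H$ be a $(p,q)$-block Hankel matrix whose solid minors in
the window $0\le k,l\le N+p+q$ are positive. Then there are $\bv\in\cL_p$,
$\bw\in\cL_q$ and a finitely supported positive measure $\sigma$ on $(0,\infty)$
such that $H_{kl}=\int v_kw_l\,d\sigma$ for $0\le k,l<N$.
\end{lemma}

\begin{proof}
{\em Step 1: A bidiagonal factorization.} Let $A_{a,b}$ be the $N\times N$ block
of $H$ with top left corner $(a,b)$. For $a\le p$ and $b\le q$ write
$A_{a,b}=L_{a,b}D_{a,b}U_{a,b}$, with $L_{a,b}$ and $U_{a,b}$ unit triangular and
$D_{a,b}$ positive diagonal.

Row $i$ of $U_{a,0}$ is the unique combination of rows $a,\ldots,a+i$ of $H$ that
vanishes in the columns before $i$ and equals 1 in column $i$. In this
combination the coefficient of row $a+i$ is positive, being a ratio of solid
minors. It follows that, for $i<N-1$, row $i$ of $U_{a+1,0}-U_{a,0}$ is a multiple
of row $i+1$ of $U_{a,0}$. Comparing the coefficients of row $a+i+1$ of $H$, we
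see that the multiplier is positive. Thus $U_{a+1,0}=B_aU_{a,0}$, where $B_a$ is
unit upper bidiagonal with positive superdiagonal. The same argument applies to
the columns.

Put $A=A_{0,0}=LDU$ and $A'=A_{p,0}=A_{0,q}$. We have shown that
$A'=LCD'B_{p-1}\cdots B_0U$. Here $C$ is a product of unit lower bidiagonal
matrices with positive subdiagonals, and $D'$ is positive diagonal. Therefore
\[
  X:=A^{-1}A'=U^{-1}PU\,,\qquad P=D^{-1}CD'B_{p-1}\cdots B_0\,,
\]
and the theorem quoted above applies to both $P$ and $P^{\rm T}$.

{\em Step 2: A model of finite rank.} Define a block Hankel matrix by
\[
  \widetilde H_{k+pn,\,l+qn'}=e_k^{\rm T}AX^{n+n'}e_l
  \qquad(0\le k<p,\;\;0\le l<q)\,.
\]
We have $e_k^{\rm T}AX=e_{k+p}^{\rm T}A$ for $k+p<N$, and $Xe_l=e_{l+q}$ for
$l+q<N$. Hence $\widetilde H_{kl}=H_{kl}$ for $k,l<N$. Let $y_1,\ldots,y_N>0$ be
the eigenvalues of $X$. Since they are simple, the spectral decomposition gives
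\[
  \widetilde H_{kl}=\sum_{i=1}^N\xi_k(i)\,\eta_l(i)\,,\qquad
  \xi_{k+p}(i)=y_i\,\xi_k(i)\,,\quad\eta_{l+q}(i)=y_i\,\eta_l(i)\,.
\]
Moreover $\widetilde H_{pn,0}=H_{00}\,(P^n)_{00}$, so $\xi_0(i)\eta_0(i)\ne0$ for
every $i$.

{\em Step 3: Total positivity of one column class.} Put $F_k=B_k$ for $k<p-1$ and
$F_{p-1}=D^{-1}CD'B_{p-1}$, and extend this sequence with period $p$. For $k<p$,
row $k$ of $A$ is $H_{k0}$ times the first row of $U_{k,0}$. Since also
$Ue_0=e_0$, we get
\[
  \widetilde H_{k,qn}=H_{k\bmod p,\,0}\;
     \bigl(e_0^{\rm T}F_{k-1}\cdots F_0\bigr)\,\bigl(P^ne_0\bigr)
  \qquad(k,n\ge0)\,.
\]
For any TP matrices $F_0,F_1,\ldots$, the matrix with rows
$e_0^{\rm T}F_{k-1}\cdots F_0$ is TP. This follows by induction on the number of
rows, as in \cite[Proposition~9.3]{PSZ}: the first row is $e_0^{\rm T}$, and the
remaining rows form a matrix of the same kind multiplied by $F_0$. Likewise the
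matrix with columns $P^ne_0$ is TP. Hence $(\widetilde H_{k,qn})_{k,n\ge0}$ is TP.

After scaling, Theorem~\ref{thm.main} applies to this matrix. Its moments grow
at most exponentially, so they determine the measures. Hence there is
$\bv\in\cL_p$ such that $(\xi_k(i)\eta_0(i))_{k<p}$ is a positive multiple of
$\bv(y_i)$ for each $i$. In particular $\xi_0(i)\eta_0(i)>0$. The definition of
$\widetilde H$ is symmetric under transposition, because
$AX^n=(A'A^{-1})^nA$. So there is also $\bw\in\cL_q$ such that
$(\xi_0(i)\eta_l(i))_{l<q}$ is a positive multiple of $\bw(y_i)$. The identity
$\xi_k\eta_l=(\xi_k\eta_0)(\xi_0\eta_l)/(\xi_0\eta_0)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.block}]
By Lemmas~\ref{lem.perturb} and~\ref{lem.finite}, there are normalized Loewner
systems $\bv^{(N)},\bw^{(N)}$ and positive measures $\sigma^{(N)}$ on $(0,\infty)$
with
\[
  \int v_k^{(N)}w_l^{(N)}\,d\sigma^{(N)}\longrightarrow H_{kl}
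  \qquad\text{for all }k,l\,.
\]
Summing over a block shows that each moment of $\sigma^{(N)}$ converges. Pass to
a subsequence along which $\sigma^{(N)}$ converges weakly on $[0,\infty)$, and
along which $\bv^{(N)}$ and $\bw^{(N)}$ converge locally uniformly on
$(0,\infty)$. If $k\ge p$ or $l\ge q$, the integrand is bounded by $y^n$ for some
$n\ge1$. So the contributions from neighborhoods of $0$ and $\infty$ are uniformly
small, and \eqref{eq.block} follows.
\end{proof}

\section{Some final remarks}

1. Let $\bmu=\bw\sigma$ be as in Theorem~\ref{thm.main}(b), and let $i<j$. If
$w_j>0$ on $(0,\infty)$, then $(w_i/w_j,1)$ is a Loewner system, so $w_i/w_j$ is a
Stieltjes function. Otherwise \eqref{eq.harnack} shows that $\mu_j=\delta_0$, and a
$2\times2$ minor gives $\mu_i=\delta_0$. In either case, $d\mu_i=w\,d\mu_j$ on
$(0,\infty)$ for a Stieltjes function $w$.

\medskip
2. Condition (b) of Theorem~\ref{thm.main} is unchanged when all the $\mu_j$ are
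multiplied by one positive Borel function. So the normalized new measures again
have an $m$-S-fraction with nonnegative coefficients, provided that their moments
are finite. This invariance is not apparent from (a) or (c).

\medskip
3. Our theorems concern real coefficients. They describe the sequences produced
by the method of \cite{PSZ} at each nonnegative value of the parameters; they do
not characterize coefficientwise Hankel-total positivity in polynomial rings.
Also, Theorem~\ref{thm.conv} is exact but not explicit. For $m=1$, determinacy is
equivalent to the divergence of a single series in the coefficients. For $m>1$ we
have given an explicit test only for coefficients of power growth.

\end{document}
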